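\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{xcolor}
\usepackage{empheq}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{nosep,label={\rm(\roman*)}}
\usepackage[colorlinks=true]{hyperref}

\definecolor{myblue}{rgb}{.8,.8,1}
\newcommand*\mybluebox[1]{\colorbox{myblue}{\hspace{1em}#1\hspace{1em}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cran}{\overline{\operatorname{ran}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rint}{\operatorname{rint}}
\newcommand{\scal}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\mdv}[1]{\operatorname{v}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
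\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title{\textsf{Displacement ranges of compositions of nonexpansive mappings:\\
exact hypotheses and sharp rates}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bauschke and Moursi proved that the closed displacement range of a composition of
nonexpansive mappings on a Hilbert space is the closed sum of the individual
displacement ranges, provided that all factors but one are averaged.

We determine exactly how far this theorem extends. It holds in a Banach space if and
only if the dual space is strictly convex. In every such space we compute the closed
displacement range of an arbitrary composition of nonexpansive mappings, we give a
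necessary and sufficient condition for the sum formula, and we identify the largest
class of mappings that can replace the averaged ones. This class contains all
strongly nonexpansive and all firmly nonexpansive mappings. In Hilbert space we also
find the sharp worst-case order of asymptotic regularity: it is $n^{-1/4}$ for
compositions of averaged mappings each of which has a fixed point, and $n^{-1/2}$
for compositions of projections.
\end{abstract}

\noindent{\bfseries 2020 Mathematics Subject Classification:}
Primary 47H09; Secondary 46B20, 47H05, 47H10, 90C25.

\noindent{\bfseries Keywords:}
Asymptotic regularity, averaged mapping, cyclic projections, displacement map,
minimal displacement vector, strictly convex dual, strongly nonexpansive mapping.

\section{Introduction}

In this paper,
\begin{empheq}[box=\mybluebox]{equation}
\text{$X\neq\{0\}$ is a real Banach space, and $\Sph$ is the unit sphere of its dual $X^*$.}
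\end{empheq}
The dual is \emph{strictly convex} if $f,g\in\Sph$ and $\|f+g\|=2$ force $f=g$. For
reflexive $X$ this means that $X$ is smooth, so Hilbert spaces and the spaces $L^p$,
$1<p<\infty$, are examples.

Let $R\colon X\to X$ be \emph{nonexpansive}, that is, $1$-Lipschitz. It is
\emph{$\alpha$-averaged}, where $\alpha\in\left]0,1\right[$, if
$R=(1-\alpha)\Id+\alpha N$ with $N$ nonexpansive. It is \emph{firmly nonexpansive}
\cite{Bruck} if $\|Rx-Ry\|\le\|t(x-y)+(1-t)(Rx-Ry)\|$ for all $x,y\in X$ and
$t\in[0,1]$. It is \emph{strongly nonexpansive} \cite{BR} if
$(x_n-y_n)-(Rx_n-Ry_n)\to0$ whenever $(x_n-y_n)$ is bounded and
$\|x_n-y_n\|-\|Rx_n-Ry_n\|\to0$. In Hilbert space, firmly nonexpansive means
$\tfrac12$-averaged, and averaged mappings are strongly nonexpansive.
The \emph{minimal displacement} of $R$ is
\begin{empheq}[box=\mybluebox]{equation}
d(R)=\inf_{x\in X}\|x-Rx\|.
\end{empheq}
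When the closed range $\cran(\Id-R)$ has a unique element of least norm, that element
is the \emph{minimal displacement vector} $\mdv{R}$.

Now let $R_1,\dots,R_m$ be nonexpansive on $X$. Our subject is the \emph{sum formula}
\begin{empheq}[box=\mybluebox]{equation}
\label{e:sum}
\cran(\Id-R_m\cdots R_1)=\overline{\ran(\Id-R_1)+\cdots+\ran(\Id-R_m)}.
\end{empheq}
The inclusion ``$\subseteq$'' always holds, even without closures, by telescoping.
The other inclusion implies $d(R_m\cdots R_1)\le d(R_1)+\cdots+d(R_m)$.
We ask:
\begin{quotation}
\noindent\emph{For which spaces and for which mappings is \eqref{e:sum} true? And
when it yields asymptotic regularity of the composition, at what rate?}
\end{quotation}

The earlier work on these questions is set in Hilbert space. Bauschke \cite{Bau03}
proved that $d(R_m\cdots R_1)=0$ when the $R_i$ are projections onto closed convex
sets, and firmly nonexpansive factors were treated in \cite{BMMW,BM18}. Bauschke and
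Moursi \cite[Theorem~4.1]{BM20} then established \eqref{e:sum} when all factors but
one are averaged. For $m=2$, Moursi \cite[Theorem~2.5(ii)]{Mou22} replaced the
averaged factor by the reflected resolvent of a maximally monotone, $3^*$ monotone
operator with full domain, and B\`ui \cite[Example~16]{Bui} added the equality of
relative interiors. Sipo\c{s} \cite{Sip23} showed that the property $d(R)=0$ passes
to compositions within a subclass of the super strongly nonexpansive mappings of
\cite{LMV}, which in turn form a proper subclass of the strongly nonexpansive ones.
All of these results rest on the theory of Brezis and Haraux \cite{BH}. Rates of
asymptotic regularity were extracted from the proofs by Kohlenbach \cite{Koh19} and
Sipo\c{s} \cite{Sip22,Sip23}. For projections, Kohlenbach's bound on the number of
iterations needed to reach accuracy $\varepsilon$ is a polynomial of degree eight in
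$1/\varepsilon$.

\begin{quotation}
\noindent\emph{We replace these sufficient conditions for \eqref{e:sum} by necessary
and sufficient ones, and we obtain rates of optimal order.}
\end{quotation}
In detail, we prove the following.
\begin{itemize}
\item[\bf R1] If $X^*$ is strictly convex, then $\cran(\Id-R_m\cdots R_1)$ has an
exact dual description for \emph{arbitrary} nonexpansive factors
(Theorem~\ref{t:cycle}). This gives a necessary and sufficient condition for
\eqref{e:sum} (Theorem~\ref{t:criterion}).
\item[\bf R2] In such spaces, \eqref{e:sum} holds if all factors but one belong to a
class of mappings that we call \emph{straight}. It contains the averaged, the firmly
nonexpansive and the strongly nonexpansive mappings (Theorem~\ref{t:main}), and it
cannot be enlarged by a single mapping (Theorem~\ref{t:maps}).
\item[\bf R3] The theorem of Bauschke and Moursi on compositions holds in $X$ if and
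only if $X^*$ is strictly convex. The same is true of their theorem on convex
combinations (Corollary~\ref{c:spaces}).
\item[\bf R4] In Hilbert space, \eqref{e:sum} has a counterpart for relative
interiors if all factors but one are strongly nonexpansive
(Theorem~\ref{t:interior}).
\item[\bf R5] In Hilbert space, $O(\varepsilon^{-4})$ iterations of a composition of
averaged mappings with fixed points bring the displacement below $\varepsilon$. For
projections, $O(\varepsilon^{-2})$ iterations suffice. No common fixed point is
assumed, and both exponents are optimal (Section~\ref{s:rates}).
\end{itemize}

Monotone operators play no role in our proofs. For {\bf R1}--{\bf R3} we use instead
the method of Kohlberg and Neyman \cite{KN}, in the horofunction form of Gaubert and
Vigeral \cite{GV}, and apply it to all cyclic shifts of a composition at once. For a
\emph{single} mapping or accretive operator, the relevance of a strictly convex dual
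is well known; see \cite{KN,Reich81,Shafrir}.

Section~\ref{s:aux} prepares the tools. Arbitrary compositions are treated in
Section~\ref{s:arbitrary}, and the main result and its optimality in
Section~\ref{s:compo}. Section~\ref{s:convco} is about convex combinations and
Section~\ref{s:rates} about rates. For Hilbert space background, see \cite{BC}.

\section{Auxiliary results}
\label{s:aux}

\subsection{Norming sequences and curves}

Strict convexity of $X^*$ will be used only through the following observation.

\begin{lemma}
\label{l:test}
Suppose that $X^*$ is strictly convex. Let $f,g\in X^*$ have norm at most $1$, and
let $(u_n)$ be a sequence in $X$ with $\limsup\|u_n\|\le1$, $\liminf f(u_n)\ge1$ and
$\liminf g(u_n)\ge1$. Then $f=g\in\Sph$.
\end{lemma}
\begin{proof}
The assumptions give $\|f\|=\|g\|=1$ and $\|f+g\|=2$.
\end{proof}

Curves of the next kind were used in \cite{KN}. They stand in for rays when a
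functional does not attain its norm.

\begin{lemma}
\label{l:curve}
Let $f,g\in\Sph$ satisfy $\|f+g\|=2$, where $f=g$ is allowed. Then there is a
$1$-Lipschitz curve $\gamma\colon\RR\to X$ such that $\gamma(0)=0$ and
\begin{equation}
(\forall t\in\RR)\quad f(\gamma(t))\ge t-1\;\;\text{and}\;\;g(\gamma(t))\ge t-1.
\end{equation}
\end{lemma}
\begin{proof}
For $k\ge1$ choose $u_k$ with $\|u_k\|\le1$ and $(f+g)(u_k)\ge2-2^{-k}$. Then both
$f(u_k)$ and $g(u_k)$ are at least $1-2^{-k}$. Let $\gamma$ vanish on
$\left]-\infty,0\right]$ and move with velocity $u_k$ on $[k-1,k]$.
\end{proof}

\subsection{Limits of distance functions}

For $m=1$, the next lemma is essentially contained in \cite{KN}; see also \cite{GV}.

\begin{lemma}
\label{l:horo}
Let $R_1,\dots,R_m$ be nonexpansive on $X$ and set $T=R_m\cdots R_1$. For $n\ge1$,
let $z_n$ be the fixed point of the contraction $\frac{n}{n+1}T$, so that
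$Tz_n=(1+\frac1n)z_n$. Set $z_{n,0}=z_n$, $z_{n,i}=R_iz_{n,i-1}$, and
\begin{equation}
h_i(x)=\limsup_{n\to\infty}\big(\|x-z_{n,i}\|-\|z_n\|\big)
\qquad(x\in X,\ 0\le i\le m).
\end{equation}
Then:
\begin{enumerate}
\item\label{l:horo1} Each sequence $(\|z_{n,i}\|-\|z_n\|)_{n\geq 1}$ is bounded, and
each $h_i$ is real-valued, convex and $1$-Lipschitz.
\item\label{l:horo2} $h_i\circ R_i\le h_{i-1}$ for $1\le i\le m$, and
$h_m\ge h_0+d(T)$.
\item\label{l:horo3} If $X^*$ is strictly convex and $d(T)>0$, then there are
$f_0,\dots,f_{m-1}\in\Sph$ such that $h_i=h_i(0)-f_i$ for $0\le i\le m-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $d=d(T)$.

\ref{l:horo1}: Boundedness follows from $\|z_{n,i}\|\le\|z_{n,i-1}\|+\|R_i0\|$ and
$\|z_{n,m}\|\ge\|z_{n,0}\|$. A finite upper limit of convex $1$-Lipschitz functions
is convex and $1$-Lipschitz.

\ref{l:horo2}: The first assertion holds because
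$\|R_ix-z_{n,i}\|\le\|x-z_{n,i-1}\|$. For the second, note that
$x-Tz_n=(1+\frac1n)(x-z_n)-\frac1nx$ and $\frac1n\|z_n\|=\|z_n-Tz_n\|\ge d$. Hence
\[
\|x-z_{n,m}\|\ge\|x-z_n\|+d-\tfrac2n\|x\|.
\]

\ref{l:horo3}: Fix $i$, and set $U=R_i\cdots R_1$ (with $U=\Id$ if $i=0$),
$V=R_m\cdots R_{i+1}$ and $Q=UV$. By \ref{l:horo2},
\begin{equation}
\label{e:descent}
(\forall x\in X)\quad h_i(Qx)\le h_0(Vx)\le h_m(Vx)-d\le h_i(x)-d.
\end{equation}
Since $\|Ux-QUx\|\le\|x-Tx\|$, we have $d(Q)\le d$. Since
$\|Q^k0\|\le2\|x\|+k\|x-Qx\|$ for every $x$, the vectors $u_k=Q^k0/(kd)$ satisfy
$\limsup\|u_k\|\le1$.

For $x\in X$, let $-f_x$ be a subgradient of $h_i$ at $x$. Then $\|f_x\|\le1$, and
\eqref{e:descent} gives
\[
f_x(Q^kx-x)\ge h_i(x)-h_i(Q^kx)\ge kd.
\]
As $\|Q^kx-Q^k0\|\le\|x\|$, we get $\liminf f_x(u_k)\ge1$. By Lemma~\ref{l:test}, all
the $f_x$ equal one and the same $f_i\in\Sph$. Thus $h_i(y)-h_i(x)\ge-f_i(y-x)$ for
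all $x,y$, and exchanging $x$ and $y$ gives equality.
\end{proof}

\subsection{Straight mappings}

For a nonexpansive $R\colon X\to X$ and $f,g\in\Sph$, we set
\begin{empheq}[box=\mybluebox]{equation}
c_R(f,g)=\sup_{x\in X}\big(f(x)-g(Rx)\big)\in\left]-\infty,+\infty\right].
\end{empheq}
In particular, $c_R(f,f)$ is the supremum of $f$ over $\ran(\Id-R)$. When $c_R(f,g)$
is finite, one may think of $R$ as carrying the direction $f$ to the direction $g$
with only a bounded loss of length.

\begin{definition}
A nonexpansive mapping $R\colon X\to X$ is \emph{straight} if $c_R(f,g)=+\infty$ for
all distinct $f,g\in\Sph$.
\end{definition}

\begin{lemma}
\label{l:unique}
Suppose that $X^*$ is strictly convex. Let $R$ be nonexpansive on $X$, and let
$f,g,g'\in\Sph$ be such that $c_R(f,g)$ and $c_R(f,g')$ are finite. Then $g=g'$.
\end{lemma}
\begin{proof}
Take $\gamma$ from Lemma~\ref{l:curve} for the pair $(f,f)$. Then
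$\|R\gamma(n)\|\le n+\|R0\|$ and $g(R\gamma(n))\ge n-1-c_R(f,g)$, and likewise for
$g'$. Apply Lemma~\ref{l:test} with $u_n=R\gamma(n)/n$.
\end{proof}

Strong nonexpansiveness only speaks about pairs of points at bounded distance, but it
has a consequence at large scales.

\begin{lemma}
\label{l:sne}
Let $R$ be strongly nonexpansive on $X$. If $\|x_n\|\to\infty$ and
$(\|x_n\|-\|Rx_n\|)$ is bounded, then $(x_n-Rx_n)/\|x_n\|\to0$.
\end{lemma}
\begin{proof}
Let $\varepsilon>0$. There is $\delta>0$ such that
$\|(x-y)-(Rx-Ry)\|\le\varepsilon$ whenever $\|x-y\|\le1$ and
$\|x-y\|-\|Rx-Ry\|<\delta$. Therefore, whenever $\|x-y\|\le1$,
\[
\|(x-y)-(Rx-Ry)\|\le\varepsilon+\tfrac2\delta\big(\|x-y\|-\|Rx-Ry\|\big).
\]
Cut the segment $[0,x_n]$ into $\lceil\|x_n\|\rceil$ equal pieces and add up the
corresponding inequalities. The triangle inequality yields
\[
\|x_n-(Rx_n-R0)\|\le\varepsilon\lceil\|x_n\|\rceil
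+\tfrac2\delta\big(\|x_n\|-\|Rx_n-R0\|\big).
\]
The last term is bounded, so $\limsup\|x_n-Rx_n\|/\|x_n\|\le\varepsilon$.
\end{proof}

\begin{proposition}
\label{p:straight}
Suppose that $X^*$ is strictly convex. If $R\colon X\to X$ is averaged, strongly
nonexpansive or firmly nonexpansive, then $R$ is straight.
\end{proposition}
\begin{proof}
Let $f,g\in\Sph$ with $c_R(f,g)<+\infty$. Take $\gamma$ from Lemma~\ref{l:curve} for
the pair $(f,f)$, and set $x_n=\gamma(n)$ and $y_n=Rx_n-R0$. Then $x_0=y_0=0$, and
there is a constant $b$ such that, for all $n\ge k\ge0$,
\begin{equation}
\label{e:rays}
\|y_n-y_k\|\le\|x_n-x_k\|\le n-k,\qquad f(x_n)\ge n-b,\qquad g(y_n)\ge n-b.
\end{equation}

\emph{Case 1:} $R=(1-\alpha)\Id+\alpha N$ is averaged.\\
From $y_n=(1-\alpha)x_n+\alpha(Nx_n-N0)$ we get
$(1-\alpha)g(x_n)\ge(1-\alpha)n-b$. Lemma~\ref{l:test} with $u_n=x_n/n$ gives $f=g$.

\emph{Case 2:} $R$ is strongly nonexpansive.\\
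Both $\|x_n\|$ and $\|y_n\|$ lie in $[n-b,n]$, so $(x_n-y_n)/n\to0$ by
Lemma~\ref{l:sne}. Again Lemma~\ref{l:test} applies with $u_n=x_n/n$.

\emph{Case 3:} $R$ is firmly nonexpansive.\\
Here $\|x_n+y_n\|\ge2\|y_n\|\ge2n-2b$. Choose $\varphi_n\in\Sph$ with
$\varphi_n(x_n+y_n)\ge2n-2b$. By \eqref{e:rays}, $\varphi_n(x_k+y_k)\ge2k-2b$ for
$k\le n$. A weak$^*$ cluster point $\varphi$ of $(\varphi_n)$ therefore satisfies
$\|\varphi\|\le1$ and $\varphi(x_k+y_k)\ge2k-2b$ for all $k$. Hence both
$\varphi(x_k)$ and $\varphi(y_k)$ are at least $k-2b$. Two applications of
Lemma~\ref{l:test} give $f=\varphi=g$.
\end{proof}

\section{Compositions of arbitrary nonexpansive mappings}
\label{s:arbitrary}

In this section $R_1,\dots,R_m$ are nonexpansive on $X$ and $T=R_m\cdots R_1$. By a
\emph{dual cycle} we mean a tuple $\mathbf f=(f_0,\dots,f_m)\in\Sph^{m+1}$ such that
\begin{equation}
f_m=f_0\quad\text{and}\quad
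c(\mathbf f):=\sum_{i=1}^mc_{R_i}(f_{i-1},f_i)<+\infty.
\end{equation}

\begin{theorem}[\textbf{the displacement range of any composition}]
\label{t:cycle}
Suppose that $X^*$ is strictly convex. Then
\begin{equation}
\label{e:cycle}
\cran(\Id-T)=\big\{y\in X~\big|~f_0(y)\le c(\mathbf f)
\text{ for every dual cycle }\mathbf f\big\}.
\end{equation}
Moreover, if $y\notin\cran(\Id-T)$, then
$\dist(y,\ran(\Id-T))=\max_{\mathbf f}\big(f_0(y)-c(\mathbf f)\big)$, where the
maximum is over all dual cycles.
\end{theorem}
\begin{proof}
Let $\mathbf f$ be a dual cycle, let $x_0\in X$, and set $x_i=R_ix_{i-1}$. Then
\[
f_0(x_0-Tx_0)=\sum_{i=1}^m\big(f_{i-1}(x_{i-1})-f_i(R_ix_{i-1})\big)\le c(\mathbf f).
\]
Hence $f_0(y)-c(\mathbf f)\le\dist(y,\ran(\Id-T))$ for every $y\in X$. It remains to
find, when this distance is positive, a dual cycle that gives the reverse inequality.

Replacing $R_m$ by $R_m+y$ translates $\ran(\Id-T)$ by $-y$, keeps the dual cycles,
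and lowers $c(\mathbf f)$ by $f_0(y)$. So we may assume that $y=0$ and $d=d(T)>0$.
Take $h_0,\dots,h_m$ and $f_0,\dots,f_{m-1}$ from Lemma~\ref{l:horo}. Set
$b_i=h_i(0)$ for $i<m$, and set $f_m=f_0$ and $b_m=b_0+d$. Then $h_i=b_i-f_i$ for
$i<m$, and $h_m\ge h_0+d=b_m-f_m$. Consequently, for $1\le i\le m$ and $x\in X$,
\[
b_i-f_i(R_ix)\le h_i(R_ix)\le h_{i-1}(x)=b_{i-1}-f_{i-1}(x).
\]
Thus $c_{R_i}(f_{i-1},f_i)\le b_{i-1}-b_i$, and summing gives $c(\mathbf f)\le-d$.
\end{proof}

For $m=1$, Theorem~\ref{t:cycle} amounts to the known convexity of $\cran(\Id-T)$;
see \cite{Pazy,Reich81}. For $m\ge2$ it shows that nonconstant dual cycles are the
only obstruction to the sum formula.

\begin{theorem}[\textbf{criterion for the sum formula}]
\label{t:criterion}
Suppose that $X^*$ is strictly convex. Then the following are equivalent:
\begin{enumerate}
\item\label{t:cr1} The sum formula \eqref{e:sum} holds.
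\item\label{t:cr2} Every $f\in\Sph$ that is bounded above on $\ran(\Id-T)$ is bounded
above on each $\ran(\Id-R_i)$.
\item\label{t:cr3} Every dual cycle is constant, that is, $f_0=f_1=\cdots=f_m$.
\end{enumerate}
\end{theorem}
\begin{proof}
\ref{t:cr1}$\Rightarrow$\ref{t:cr2}: A functional that is bounded above on a sum of
nonempty sets is bounded above on each of them.

\ref{t:cr2}$\Rightarrow$\ref{t:cr3}: Let $\mathbf f$ be a dual cycle. By
\eqref{e:cycle}, $f_0$ is bounded above on $\ran(\Id-T)$. So
$c_{R_i}(f_0,f_0)<+\infty$ for every $i$. Lemma~\ref{l:unique} now gives $f_1=f_0$,
then $f_2=f_0$, and so on.

\ref{t:cr3}$\Rightarrow$\ref{t:cr1}: Let $y=\sum_i(p_i-R_ip_i)$, where $p_i\in X$.
Every dual cycle has the form $\mathbf f=(f,\dots,f)$, and then
$f(y)\le\sum_ic_{R_i}(f,f)=c(\mathbf f)$. By \eqref{e:cycle}, $y\in\cran(\Id-T)$.
\end{proof}

\begin{example}
The counterexample to \eqref{e:sum} in \cite[Example~4.3]{BM20} is $R_ix=-x-u_i$,
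$i=1,2$. Its dual cycles are the triples $\mathbf f=(f,-f,f)$ with $f\in\Sph$, and
$c(\mathbf f)=f(u_2-u_1)$. Formula \eqref{e:cycle} returns the correct range
$\{u_2-u_1\}$.
\end{example}

\section{Compositions}
\label{s:compo}

The criterion of Theorem~\ref{t:criterion} leads directly to our main result.

\begin{theorem}[\textbf{main result on compositions}]
\label{t:main}
Suppose that $X^*$ is strictly convex. Let $R_1,\dots,R_m$ be nonexpansive on $X$, and
suppose that all of them, with at most one exception, are straight. (This is so if
each of them, with at most one exception, is averaged, firmly nonexpansive or strongly
nonexpansive.) Then, for every permutation $\sigma$ of $\{1,\dots,m\}$,
\begin{equation}
\label{e:main}
\cran\big(\Id-R_{\sigma(m)}\cdots R_{\sigma(1)}\big)
=\overline{\ran(\Id-R_1)+\cdots+\ran(\Id-R_m)}
\end{equation}
and
\begin{equation}
\label{e:subadd}
d\big(R_{\sigma(m)}\cdots R_{\sigma(1)}\big)=d(R_m\cdots R_1)\le d(R_1)+\cdots+d(R_m).
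\end{equation}
If in addition $X$ is reflexive and strictly convex, then
$\mdv{R_{\sigma(m)}\cdots R_{\sigma(1)}}$ exists and does not depend on $\sigma$.
\end{theorem}
\begin{proof}
The statement in parentheses is Proposition~\ref{p:straight}. The hypothesis is
invariant under permutations, so we prove \eqref{e:main} for the identity only. Let
$R_i$ be straight for $i\ne j$, and let $\mathbf f$ be a dual cycle. Then
$f_0=\cdots=f_{j-1}$ and $f_j=\cdots=f_m$. Since $f_m=f_0$, the cycle is constant, and
Theorem~\ref{t:criterion} gives \eqref{e:main}. This implies \eqref{e:subadd}.
Finally, the set \eqref{e:main} is closed and convex by \eqref{e:cycle}. In a
reflexive, strictly convex space it therefore has a unique element of least norm.
\end{proof}

We show next that neither hypothesis can be weakened. We begin with the mappings.

\begin{theorem}[\textbf{straightness is necessary}]
\label{t:maps}
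Suppose that $X^*$ is strictly convex, and let $R$ be nonexpansive on $X$. Then the
following are equivalent:
\begin{enumerate}
\item\label{t:m1} $R$ is straight.
\item\label{t:m2} $\cran(\Id-SR)=\overline{\ran(\Id-R)+\ran(\Id-S)}$ for every
nonexpansive $S\colon X\to X$.
\item\label{t:m3} $d(SR)\le d(R)+d(S)$ for every nonexpansive $S\colon X\to X$.
\item\label{t:m4} $d(SR)$ stays bounded as $S$ ranges over the nonexpansive mappings
on $X$ that have a fixed point.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{t:main} gives \ref{t:m1}$\Rightarrow$\ref{t:m2}, and
\ref{t:m2}$\Rightarrow$\ref{t:m3}$\Rightarrow$\ref{t:m4} is immediate. Suppose that
\ref{t:m1} fails, say $c_R(f,g)<+\infty$ with $f\ne g$. Take $\gamma$ from
Lemma~\ref{l:curve} for the pair $(f,f)$, let $a\in X$, and set
\[
Sx=a+\gamma\big(g(x-a)\big).
\]
Then $S$ is nonexpansive and $Sa=a$. For every $x\in X$,
\[
f(SRx)\ge f(a)+g(Rx)-g(a)-1\ge f(x)+(f-g)(a)-c_R(f,g)-1.
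\]
Hence $d(SR)\ge(f-g)(a)-c_R(f,g)-1$. Since $a$ is arbitrary, \ref{t:m4} fails.
\end{proof}

By Theorem~\ref{t:maps}, the reflected resolvents for which the sum formula is proved
in \cite{Mou22,Bui} are straight, so they too may be used as factors in
Theorem~\ref{t:main}. Example~\ref{ex:diag} below shows that there are further
straight mappings. We turn to the hypothesis on the space.

\begin{proposition}[\textbf{strict convexity of $X^*$ is necessary}]
\label{p:spaces}
Suppose that $X^*$ is not strictly convex. Then there are nonexpansive mappings
$N_1,N_2$ on $X$, each with a fixed point, such that the averaged mappings
$R_i=\frac12(\Id+N_i)$ satisfy $d(R_2R_1)\ge\frac53$, and such that
$d(\frac12N_1+\frac12N_2)\ge1$.
\end{proposition}
\begin{proof}
Take distinct $f,g\in\Sph$ with $\|f+g\|=2$, and take $\gamma$ from
Lemma~\ref{l:curve}. Since $g\neq\pm f$, there is $a\in X$ with $f(a)=2$ and
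$g(a)=-2$. The mappings
\[
N_1x=-a+\gamma\big(f(x)+2\big)\quad\text{and}\quad N_2x=a+\gamma\big(g(x)+2\big)
\]
are nonexpansive, and they fix $-a$ and $a$, respectively. For every $x\in X$,
\begin{align*}
f(N_1x)&\ge f(x)-1, & g(N_1x)&\ge f(x)+3,\\
f(N_2x)&\ge g(x)+3, & g(N_2x)&\ge g(x)-1.
\end{align*}
Adding all four inequalities gives $(f+g)(\frac12N_1x+\frac12N_2x-x)\ge2$, which
proves the second claim. They also give
\[
(f+2g)(R_1x)\ge(2f+g)(x)+\tfrac52
\quad\text{and}\quad
(2f+g)(R_2x)\ge(f+2g)(x)+\tfrac52.
\]
Therefore $(2f+g)(R_2R_1x-x)\ge5$ for every $x$, while $\|2f+g\|\le3$.
\end{proof}

Our last result on ranges of compositions concerns exact rather than approximate
solutions of $x-Tx=y$. As in \cite{Bui}, $\rint C$ denotes the interior of $C$
relative to its closed affine hull. The use of Baire's theorem below parallels the
use of uniform boundedness in \cite{BH}.

\begin{theorem}[\textbf{relative interiors}]
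\label{t:interior}
Let $X$ be a Hilbert space. Let $R_1,\dots,R_m$ be nonexpansive on $X$, and suppose
that all of them, with at most one exception, are strongly nonexpansive. Then
\begin{equation}
\label{e:rint}
\rint\ran(\Id-R_m\cdots R_1)=\rint\big(\ran(\Id-R_1)+\cdots+\ran(\Id-R_m)\big).
\end{equation}
\end{theorem}
\begin{proof}
Set $T=R_m\cdots R_1$ and $Y=\sum_i\ran(\Id-R_i)$. Then $\ran(\Id-T)\subseteq Y$, and
by Theorem~\ref{t:main} the two sets have the same closed affine hull $V$. So it
suffices to show that every $y\in\rint Y$ lies in $\ran(\Id-T)$. After replacing $R_m$
by $R_m+y$, we may assume that $y=0$. Then $V$ is a closed linear subspace.

Take $z_n$ and $z_{n,i}$ from Lemma~\ref{l:horo}, and note that
$z_n=-n(z_n-Tz_n)\in V$. If $(z_n)$ has a bounded subsequence, then $z_n-Tz_n\to0$
along it, and its weak cluster points are fixed points of $T$ by the demiclosedness
principle \cite[Corollary~4.28]{BC}. So assume, for a contradiction, that
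$r_n=\|z_n\|\to\infty$, and set $u_n=z_n/r_n$.

By Lemma~\ref{l:horo}\ref{l:horo1} and Lemma~\ref{l:sne},
$(z_{n,i}-z_{n,i-1})/r_n\to0$ for all $i$ but possibly one. The sum of these $m$
vectors is $u_n/n\to0$, so there is in fact no exception. Hence
\begin{equation}
\label{e:directions}
z_{n,i}/r_n-u_n\to0\qquad(0\le i\le m).
\end{equation}
Let $p_1,\dots,p_m\in X$. Expand the inequalities
$\|z_{n,i}-R_ip_i\|^2\le\|z_{n,i-1}-p_i\|^2$, add them, and use
$\|z_{n,m}\|\ge\|z_{n,0}\|$. This gives
\[
2\sum_{i=1}^m\big(\scal{z_{n,i-1}}{p_i}-\scal{z_{n,i}}{R_ip_i}\big)
\le\sum_{i=1}^m\|p_i\|^2.
\]
Let $Y_k$ be the set of all sums $\sum_i(p_i-R_ip_i)$ with $\max_i\|p_i\|\le k$.
Dividing by $r_n$ and using \eqref{e:directions}, we obtain
\begin{equation}
\label{e:uniform}
(\forall k\ge1)\quad\limsup_{n\to\infty}\,\sup_{w\in Y_k}\scal{u_n}{w}\le0.
\end{equation}
By Baire's theorem, some $\overline{Y_k}$ contains a closed ball of $V$, say with
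centre $w_0$ and radius $\rho>0$. This ball contains $w_0+\rho u_n$, so
\eqref{e:uniform} gives $\limsup\scal{u_n}{w_0}\le-\rho$. But $-tw_0\in Y$ for small
$t>0$, so \eqref{e:uniform} also gives $\liminf\scal{u_n}{w_0}\ge0$. This is the
desired contradiction.
\end{proof}

\begin{example}
\label{ex:diag}
Let $X=\ell^2$ with its standard basis $(e_k)_{k\ge1}$, and let $R$ be the linear
mapping with $Re_k=-(1-\frac1k)e_k$. Finiteness of $c_R(f,g)$ would mean $f=R^*g$,
which is impossible for unit vectors. So $R$ is straight. It is not strongly
nonexpansive, as the pairs $(e_k,0)$ show. Nor is it the reflected resolvent of an
operator $A$ with full domain, since $\dom A=\frac12\ran(\Id+R)$ is a proper dense
subspace. For $R_1=R$ and $R_2=-\Id$, the left side of \eqref{e:rint} is empty and the
right side is $X$. Thus straightness alone is not enough in Theorem~\ref{t:interior}.
\end{example}

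\section{Convex combinations}
\label{s:convco}

Lemma~\ref{l:horo} also extends \cite[Theorem~5.1]{BM20} to Banach spaces. For earlier
results of Brezis--Haraux type on sums of accretive operators, see \cite{Reich79}.

\begin{theorem}[\textbf{main result on convex combinations}]
\label{t:convco}
Suppose that $X^*$ is strictly convex. Let $R_1,\dots,R_m$ be nonexpansive on $X$, let
$\lambda_1,\dots,\lambda_m>0$ have sum $1$, and set $\overline R=\sum_i\lambda_iR_i$.
Then
\begin{equation}
\label{e:convco}
\cran(\Id-\overline R)=\overline{\textstyle\sum_{i=1}^m\lambda_i\ran(\Id-R_i)},
\end{equation}
and hence $d(\overline R)\le\sum_i\lambda_id(R_i)$.
\end{theorem}
\begin{proof}
Only ``$\supseteq$'' needs proof. Let $y=\sum_i\lambda_i(p_i-R_ip_i)$, and set
$T=\overline R+y$ and $p=\sum_i\lambda_ip_i$. We have to show that $d(T)=0$. For every
$z\in X$,
\begin{equation}
\label{e:bary}
\|p-Tz\|=\big\|\textstyle\sum_i\lambda_i(R_ip_i-R_iz)\big\|\le\sum_i\lambda_i\|p_i-z\|.
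\end{equation}
Suppose that $d(T)>0$, and apply Lemma~\ref{l:horo} to the single mapping $T$. Then
$h_0$ is affine, and \eqref{e:bary} with $z=z_n$ gives
\[
h_0(p)+d(T)\le h_1(p)\le\textstyle\sum_i\lambda_ih_0(p_i)=h_0(p),
\]
which is absurd.
\end{proof}

\begin{corollary}[\textbf{characterization of the space}]
\label{c:spaces}
For a Banach space $X$, the following are equivalent:
\begin{enumerate}
\item\label{c:s1} $X^*$ is strictly convex.
\item The sum formula \eqref{e:sum} holds for all nonexpansive $R_1,\dots,R_m$ on $X$
of which at most one is not averaged.
\item $d(R_2R_1)=0$ whenever $R_1$ and $R_2$ are $\frac12$-averaged on $X$ and each
has a fixed point.
\item Formula \eqref{e:convco} holds for all convex combinations of nonexpansive
mappings on $X$.
\end{enumerate}
\end{corollary}
\begin{proof}
If \ref{c:s1} holds, then so do the other statements, by Theorems~\ref{t:main} and
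\ref{t:convco}. If it fails, then so do the others, by Proposition~\ref{p:spaces}.
\end{proof}

\section{Rates of asymptotic regularity}
\label{s:rates}

In this section $X$ is a Hilbert space. We use the standard fact
\cite[Proposition~4.35]{BC} that an $\alpha$-averaged mapping $R$ satisfies, with
$\kappa=\alpha/(1-\alpha)$,
\begin{equation}
\label{e:av}
(\forall z,z'\in X)\quad
\|(\Id-R)z-(\Id-R)z'\|^2\le\kappa\big(\|z-z'\|^2-\|Rz-Rz'\|^2\big).
\end{equation}

\subsection{Averaged mappings}

\begin{theorem}[\textbf{rate for averaged mappings}]
\label{t:rateav}
For $1\le i\le m$, let $R_i$ be $\alpha_i$-averaged on $X$, let $p_i\in X$, and set
$\kappa_i=\alpha_i/(1-\alpha_i)$ and $v_i=p_i-R_ip_i$. Let $x\in X$, and set
$T=R_m\cdots R_1$,
\[
\kappa=\sum_{i=1}^m\kappa_i,\qquad v=\sum_{i=1}^mv_i,\qquad
B=\Big(\sum_{i=1}^m\kappa_i\|p_i-x+v_1+\cdots+v_{i-1}\|^2\Big)^{1/2}.
\]
Then, for every $n\ge0$,
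\begin{equation}
\label{e:rateav}
\|T^nx-T^{n+1}x\|\le\max\Big\{4\|v\|,\;9B\Big(\frac{\kappa}{n+1}\Big)^{1/4}\Big\}.
\end{equation}
In particular, if each $p_i$ is a fixed point of $R_i$, then $v=0$ and
$B^2=\sum_i\kappa_i\|p_i-x\|^2$.
\end{theorem}
\begin{proof}
\emph{Step 1: growth of the orbit.}
Set $q_i=x-v_1-\cdots-v_i$, with $q_0=x$. Let $z\in X$ and $z'=R_iz+v_i$. By
\eqref{e:av}, $\|z'-p_i\|^2\le\|z-p_i\|^2-\kappa_i^{-1}\|z'-z\|^2$. Since
$R_iz-q_i=z'-q_{i-1}$, it follows that
\[
\|R_iz-q_i\|^2-\|z-q_{i-1}\|^2
\le-\kappa_i^{-1}\|z'-z\|^2+2\scal{z'-z}{p_i-q_{i-1}}
\le\kappa_i\|p_i-q_{i-1}\|^2.
\]
Chaining these inequalities, we see that $U=T+v$ satisfies
$\|Uz-x\|^2\le\|z-x\|^2+B^2$ for all $z$. Hence $\|U^kx-x\|\le B\sqrt k$. Also
$\|U^kx-T^kx\|\le k\|v\|$ by induction. Therefore, for $j\ge0$ and $k\ge1$,
\begin{equation}
\label{e:growth}
\|T^jx-T^{j+k}x\|\le\|x-T^kx\|\le k\|v\|+B\sqrt k.
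\end{equation}

\emph{Step 2: decrease of the displacement.}
Set $\Delta_j=T^jx-T^{j+1}x$ and $\delta_j=\|\Delta_j\|$. The sequence $(\delta_j)$ is
nonincreasing. Applying \eqref{e:av} to each factor and using Cauchy--Schwarz, we find
that $T$ satisfies \eqref{e:av} with $\kappa=\sum_i\kappa_i$. Thus
$\|\Delta_j-\Delta_{j+1}\|^2\le\kappa(\delta_j^2-\delta_{j+1}^2)$, and so
$\|\Delta_j-\Delta_l\|^2\le k\kappa(\delta_j^2-\delta_{j+k}^2)$ for $j\le l\le j+k$.
Since $k\Delta_j=(T^jx-T^{j+k}x)+\sum_{l=j}^{j+k-1}(\Delta_j-\Delta_l)$, inequality
\eqref{e:growth} yields
\begin{equation}
\label{e:window}
\delta_j\le\|v\|+\frac{B}{\sqrt k}+\sqrt{k\kappa(\delta_j^2-\delta_{j+k}^2)}.
\end{equation}

\emph{Step 3: counting.}
Let $t>0$ with $t\ge4\|v\|$, and set $I_t=\{j\mid t<\delta_j\le2t\}$. We claim that
\begin{equation}
\label{e:count}
|I_t|\le5184\,\kappa B^4/t^4.
\end{equation}
We may assume that $I_t\ne\varnothing$. Then $t<\delta_0\le\|v\|+B$ by
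\eqref{e:growth}, so $B>3t/4$. Hence $k=\lceil16B^2/t^2\rceil$ is at most
$18B^2/t^2$. For this $k$, each of the first two terms on the right of
\eqref{e:window} is at most $t/4$. So $\delta_j^2-\delta_{j+k}^2\ge t^2/(4k\kappa)$
for $j\in I_t$. With $j_0=\min I_t$, telescoping gives
\[
|I_t|\,\frac{t^2}{4k\kappa}\le\sum_{j\ge j_0}\big(\delta_j^2-\delta_{j+k}^2\big)
\le k\delta_{j_0}^2\le4kt^2.
\]
Thus $|I_t|\le16\kappa k^2$, which proves \eqref{e:count}.

Finally, suppose that $\delta_n>\varepsilon>4\|v\|$. Each of the indices $0,\dots,n$
lies in some $I_{2^l\varepsilon}$ with $l\ge0$. Hence
$n+1\le\frac{16}{15}\cdot5184\,\kappa B^4/\varepsilon^4\le9^4\kappa B^4/\varepsilon^4$.
Letting $\varepsilon\uparrow\delta_n$ gives \eqref{e:rateav}.
\end{proof}

If the $R_i$ merely satisfy $d(R_i)=0$, choose the $p_i$ so that
$4\|v\|\le\varepsilon$. Then \eqref{e:rateav} gives accuracy $\varepsilon$ as soon as
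$n+1\ge\kappa(9B/\varepsilon)^4$. The exponent $\frac14$ in \eqref{e:rateav} cannot be
increased, even for two firmly nonexpansive mappings on $\RR^3$.

\begin{example}
For every $n\ge1$ there are firmly nonexpansive mappings $R_1,R_2$ on $\RR^3$, a fixed
point $p$ of $R_1$, and a fixed point $x$ of $R_2$, such that $\|p-x\|=2$ and
$T=R_2R_1$ satisfies
\[
\|T^nx-T^{n+1}x\|\ge e^{-1/2}(n+1)^{-1/4}.
\]
\end{example}
\begin{proof}
Identify $\RR^3$ with $\mathbb C\times\RR$. Set $r=(n+1)^{1/4}$, choose
$\theta\in\left]0,\pi/2\right[$ with $r^2\sin\theta=1$, and set
$\omega=e^{\mathrm i\theta}\cos\theta$. Then $|1-\omega|=\sin\theta$, and $\omega z$ is
orthogonal to $(1-\omega)z$ for every $z\in\mathbb C$. Set $x=(r,0)$ and $p=(r,2)$, and
define
\[
F(z,0)=(\omega z,1)\;\;\text{for }|z|\le r,\qquad Fp=p.
\]
The quantity $\scal{Fu-Fu'}{(u-Fu)-(u'-Fu')}$ vanishes when $u$ and $u'$ both lie in
the disc. For $u=(z,0)$ and $u'=p$ it equals
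$1-r\operatorname{Re}((1-\omega)z)\ge1-r^2\sin\theta=0$. Hence $2F-\Id$ is
nonexpansive on its domain. By Kirszbraun's theorem it has a nonexpansive extension
$N$ to $\RR^3$. Let $R_1=\frac12(\Id+N)$, and let $R_2$ be the projection onto
$\mathbb C\times\{0\}$. Then $T^kx=(\omega^kr,0)$ for all $k$, so
\[
\|T^nx-T^{n+1}x\|=r\sin\theta\cos^n\theta
=(n+1)^{-1/4}\big(\tfrac n{n+1}\big)^{n/2}\ge e^{-1/2}(n+1)^{-1/4}.\qedhere
\]
\end{proof}

\subsection{Projections}

Projections do better than general firmly nonexpansive mappings. The following
argument also gives a short direct proof of Bauschke's theorem \cite{Bau03}.

\begin{theorem}[\textbf{rate for cyclic projections}]
\label{t:rateproj}
Let $C_1,\dots,C_m$ be nonempty closed convex subsets of $X$, whose intersection may be
empty, and let $T=P_{C_m}\cdots P_{C_1}$ be the composition of their projections. Let
$x\in X$ and set $\rho=(\sum_i\dist^2(x,C_i))^{1/2}$. Then, for every $n\ge0$,
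\begin{equation}
\label{e:rateproj}
\|T^nx-T^{n+1}x\|\le\rho\,\sqrt{\frac{2m(m+1)}{n+1}}.
\end{equation}
\end{theorem}
\begin{proof}
Extend the sets periodically by $C_{j+m}=C_j$. Set $y_0=x$, $y_j=P_{C_j}y_{j-1}$, and
\[
s_j=y_{j-1}-y_j,\qquad w_j=y_j-y_{j+m},\qquad
a_k=\|w_{km}\|^2,\qquad b_k=\sum_{i=1}^m\|s_{km+i}\|^2.
\]
Then $a_k=\|T^kx-T^{k+1}x\|^2$ is nonincreasing. Moreover
$w_{km}=\sum_{i=1}^ms_{km+i}$, so $a_k\le mb_k$. By the projection theorem,
\begin{equation}
\label{e:normal}
(\forall j\ge1)(\forall z\in C_j)\quad\scal{s_j}{z-y_j}\le0.
\end{equation}

First take $z=P_{C_j}x$ in \eqref{e:normal}. This gives
\begin{align*}
\|y_{j-1}-x\|^2-\|y_j-x\|^2&=\|s_j\|^2+2\scal{s_j}{y_j-x}\\
&\ge\|s_j\|^2+2\scal{s_j}{z-x}\ge\tfrac12\|s_j\|^2-2\dist^2(x,C_j).
\end{align*}
Summing over $1\le j\le(n+1)m$ and recalling that $y_0=x$, we get
\begin{equation}
\label{e:steps}
b_0+\cdots+b_n\le4(n+1)\rho^2.
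\end{equation}

Next let $k\ge1$ and $1\le i\le m$. The point $y_{(k-1)m+i}$ lies in $C_{km+i}$, so
\eqref{e:normal} gives $\scal{s_{km+i}}{w_{(k-1)m+i}}\le0$. Firm nonexpansiveness of
$P_{C_j}$ gives $\|w_{j-1}-w_j\|^2\le\|w_{j-1}\|^2-\|w_j\|^2$, and therefore
$\|w_{km}-w_{(k-1)m+i}\|^2\le(m-i)(a_{k-1}-a_k)$. By Cauchy--Schwarz,
\[
a_k=\sum_{i=1}^m\scal{s_{km+i}}{w_{km}}
\le\sum_{i=1}^m\scal{s_{km+i}}{w_{km}-w_{(k-1)m+i}}
\le\sqrt{\tfrac{m(m-1)}2\,b_k(a_{k-1}-a_k)}.
\]
With $\mu=m(m+1)/2$, this and $a_k\le mb_k$ yield
\[
a_{k-1}a_k=a_k^2+a_k(a_{k-1}-a_k)\le\mu b_k(a_{k-1}-a_k).
\]
We may assume that $a_n>0$, so that $a_k>0$ and $b_k>0$ for $k\le n$. Then
$1/a_k-1/a_{k-1}\ge1/(\mu b_k)$ for $1\le k\le n$, and $1/a_0\ge1/(\mu b_0)$. Hence
\begin{equation}
\label{e:harmonic}
\frac1{a_n}\ge\frac1\mu\sum_{k=0}^n\frac1{b_k}\ge\frac{(n+1)^2}{\mu(b_0+\cdots+b_n)}.
\end{equation}
Together with \eqref{e:steps}, this proves \eqref{e:rateproj}.
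\end{proof}

\begin{example}
The exponent $\frac12$ in \eqref{e:rateproj} is optimal. Given $n\ge1$, let $C_1$ and
$C_2$ be lines through the origin of $\RR^2$ meeting at an angle $\theta$ with
$\sin^2\theta=1/(n+1)$, and let $x\in C_2$ be a unit vector. Then $\rho=\sin\theta$ and
$T^kx=(\cos\theta)^{2k}x$, so
\[
\|T^nx-T^{n+1}x\|=\sin^2\theta\cos^{2n}\theta\ge\frac{\rho}{e\sqrt{n+1}}.
\]
\end{example}

\begin{remark}\
\begin{enumerate}
\item Like the rates in \cite{Koh19,Sip22}, the bounds \eqref{e:rateav} and
\eqref{e:rateproj} are uniform over all mappings with the given data. Their exponents
are optimal in this sense: the examples depend on $n$. We do not claim that the
constants, or their dependence on $m$, are optimal.
\item If $C=\bigcap_iC_i$ is nonempty, then \eqref{e:normal} with $z=P_Cx$ gives
$\sum_kb_k\le\dist^2(x,C)$. Now \eqref{e:harmonic} yields
$\|T^nx-T^{n+1}x\|\le\sqrt{m(m+1)/2}\,\dist(x,C)/(n+1)$. For linear subspaces, a bound
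of order $1/n$ is the known Ritt property of $T$; see \cite{BS}.
\end{enumerate}
\end{remark}

\end{document}
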